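\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheoremstyle{theoremstyle}{10pt}{5pt}{\itshape}{}{\bfseries}{:}{.5em}{}
\newtheoremstyle{examplestyle}{10pt}{5pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{theoremstyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{examplestyle}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pd}{\operatorname{pd}}

\title{Optimal Euler Sequences for Equivariant Vector Bundles on Toric Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
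We show that every equivariant vector bundle of rank $r$ on a smooth complete toric
surface with $n$ rays has a two-term resolution by sums of equivariant line bundles with
at most $\binom{r+1}{2}+(n-3)\lfloor r(r+1)/6\rfloor$ generators. This number is optimal
for every surface and every rank. The result extends Perling's Euler type sequences from
rank two to all ranks, with no assumption of generality. In dimension $d$ we determine
the corresponding number for reflexive sheaves up to a factor which is asymptotically at
most $d+1$.
\end{abstract}

\section{Introduction}

In \cite{Per1} Perling developed Klyachko's description \cite{Kly} of equivariant bundles
on toric varieties in the language of graded modules, and used it to construct
resolutions. Let us call a direct sum of equivariant line bundles a {\it split bundle}.
By an {\it Euler sequence} for an equivariant bundle $\sh{E}$ we mean an equivariant exact
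sequence
\begin{equation*}
0\longrightarrow\sh{F}_1\longrightarrow\sh{F}_0\longrightarrow\sh{E}\longrightarrow 0
\end{equation*}
with $\sh{F}_0$ and $\sh{F}_1$ split. Theorem 6.1 of \cite{Per1}, which builds on work of
Kaneyama \cite{Kan} for $\mathbb{P}_2$, provides such a sequence with $\rk\sh{F}_0=n$ for
a sufficiently general bundle of rank two on a smooth complete toric surface with $n$
rays. The remaining bundles of rank two were treated in \cite{Per2}.

For higher rank there are several constructions of resolutions by split bundles.
Klyachko's canonical complex \cite{Kly} is indexed by the cones of the fan, and has length
two on a surface. Perling \cite{Per3} and Altmann, Hochenegger and Witt \cite{AHW} obtain
resolutions from the subspace arrangement generated by the filtrations of the bundle.
Answering a question of Berkesch, Erman and Smith \cite{BES}, Hanlon, Hicks and Lazarev
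\cite{HHL} proved that every coherent sheaf on a smooth projective toric variety of
dimension $d$ has a resolution of length at most $d$ by sums of line bundles; see also
\cite{BE} and \cite{FS}. Monomial ideals had been treated before by Yang \cite{Yang}.
These theorems bound the length of a resolution. To our knowledge, the number of line
bundles which an Euler sequence requires has not been determined beyond rank two.

The aim of this note is to determine it. Set
\begin{equation*}
\beta(n,r):=\binom{r+1}{2}+(n-3)\left\lfloor\frac{r(r+1)}{6}\right\rfloor .
\end{equation*}
We prove (Theorem \ref{main}) that {\it on every smooth complete toric surface with $n$
rays, every equivariant bundle of rank $r$ has an Euler sequence with
$\rk\sh{F}_0\leq\beta(n,r)$, and some bundle of rank $r$ has none with
$\rk\sh{F}_0<\beta(n,r)$.} For $r=1,2,3,\dots$ the values are
\begin{equation*}
1,\quad n,\quad 2n,\quad 3n+1,\quad 5n,\quad 7n,\quad 9n+1,\quad\dots
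\end{equation*}
The second of these is Perling's number, and $\beta(n,r)=nr(r+1)/6$ unless
$r\equiv1\bmod 3$.

The construction passes from the general fibre of $\sh{E}$ to the intersection of the
hyperplanes of its $n$ flags. This costs at most $n(r-1)$ generators, which is the right
price if the rank drops by at least three. The difficulty is the case where it drops by
two. We then cut the fan into short arcs and let the flags inside each arc advance ahead
of the others.

In dimension $d$ the analogue of an Euler sequence is a resolution of length $d-1$. We
show that the optimal number of generators for reflexive sheaves then grows like $r^d$
(Theorem \ref{anydim}). For $d\geq 3$ our bounds agree on $\mathbb{P}_d$, but in general
we do not determine the exact value.

{\bf Plan of the paper:}
Section \ref{prelim} fixes notation. Section \ref{lower} contains the lower bound and
Section \ref{upper} a first upper bound, both in any dimension. The main work is done in
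Section \ref{reduction}, and the theorem for surfaces is deduced in Section
\ref{surfaces}.

\section{Filtrations and Fine-Graded Modules}
\label{prelim}

Let $X$ be a smooth complete toric variety of dimension $d\geq2$ over an algebraically
closed field $k$, whose fan $\Delta$ has $n$ rays. We identify a cone with its set of
rays, so that $\Delta$ is a triangulation of the $(d-1)$-sphere. The lattice
$\Z^n=\Z^{\Delta(1)}$ has the basis $e_\rho$ and is ordered componentwise.

A {\it filtration} of a finite-dimensional vector space $V$ is a decreasing sequence of
subspaces $A(j)$, $j\in\Z$, its {\it members}, with $A(j)=V$ for $j\ll0$ and $A(j)=0$ for
$j\gg0$. The {\it level} of a nonzero vector or subspace is the largest $j$ such that
$A(j)$ contains it. A {\it flag} is a filtration with
\begin{equation*}
V=A(0)\supsetneq A(1)\supsetneq\dots\supsetneq A(m)=0,
\end{equation*}
and it is {\it complete} if $m=\dim V$. Any two filtrations have an {\it adapted basis},
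that is, a basis of $V$ such that each of their members is spanned by a subset of it.

By \cite{Kly} and \cite{Per1}, \S5.5, equivariant reflexive sheaves $\sh{E}$ on $X$ are
equivalent to vector spaces $V$ with a system $A=(A_\rho)$ of filtrations, one for each
ray. In the notation of \cite{Per1} we have $A_\rho(j)=E^\rho(-j)$. For $d=2$ all these
sheaves are locally free. We grade the homogeneous coordinate ring $S=k[x_\rho]$ by
$\deg x_\rho=-e_\rho$ and put
\begin{equation*}
\Gamma(A):=\bigoplus_{c\in\Z^n}V_c,\qquad V_c:=\bigcap_\rho A_\rho(c_\rho),
\end{equation*}
where $x_\rho$ acts by inclusion. All modules will be finitely generated and graded, and
all maps will have degree zero. We use the following standard facts (\cite{Cox};
\cite{Per1}, \S\S4, 5.6).
\begin{itemize}
\item Sheafification is exact and takes $\Gamma(A)$ to $\sh{E}$.
\item It takes the free module with one generator of degree $c$ to
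$\sh{O}(\sum c_\rho D_\rho)$. Every equivariant complex of split bundles mapping to
$\sh{E}$ comes from a complex of free modules mapping to $\Gamma(A)$.
\item The eigenspaces of the sections of $\tilde M$ over $U_\tau$ are the spaces $M_c$,
where the entries of $c$ outside of $\tau$ are sufficiently negative.
\end{itemize}

Let $A'$ be a system of flags in $V$, of lengths $m_\rho$, and assume that each member of
the filtration $A_\rho$ is a member of $A'_\rho$. Define
$\psi_\rho:\Z\to\{0,\dots,m_\rho\}$ by $A'_\rho(\psi_\rho(j))=A_\rho(j)$, and let
$\psi=(\psi_\rho)$.

\begin{lemma}
\label{reindex}
If $M$ is a submodule of $\Gamma(A')$, then $\psi^*M:=\bigoplus_cM_{\psi(c)}$ is a
submodule of $\Gamma(A)$ whose total Betti numbers are at most those of $M$.
\end{lemma}

\begin{proof}
Since $\psi$ preserves the order, $\psi^*$ is an exact functor. Every generator in the
minimal free resolution of $M$ has a degree $a$ with $a_\rho<m_\rho$ for all $\rho$. The
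set $\{c\mid\psi(c)\leq a\}$ is therefore empty or has a largest element. So $\psi^*$ takes
the corresponding summand to zero or to a free module of rank one.
\end{proof}

For a system of flags $A'$, call a submodule $M\subset\Gamma(A')$ {\it full} if it agrees
with $\Gamma(A')$ in every degree whose positive entries lie in a cone. Then the sheaf of
$\psi^*M$ is $\sh{E}$. Hence, for upper bounds it suffices to consider complete flags and
to construct full submodules with small free resolutions.

\section{Sheaves Which Need Many Generators}
\label{lower}

Write $|a|=\sum_\rho a_\rho$, and let $\mathcal{C}_r\subset\N^n$ be the set of all vectors
\begin{equation*}
c=(j,\dots,j)+a,\qquad j\in\N,\quad a\in\N^n,\quad \operatorname{supp}a\in\Delta,\quad
(d+1)j+|a|=r-1 .
\end{equation*}
Here $j$ is the smallest entry of $c$, so $c$ determines $j$ and $a$.

\begin{proposition}
\label{lowerbound}
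There is an equivariant reflexive sheaf $\sh{E}$ of rank $r$ on $X$ such that
$\rk\sh{F}_0\geq\#\mathcal{C}_r$ for every equivariant resolution
$0\to\sh{F}_{d-1}\to\dots\to\sh{F}_0\to\sh{E}\to0$ by split bundles.
\end{proposition}

\begin{proof}
Choose linear forms $\lambda_\rho$ on $k^{d+1}$, any $d+1$ of which are independent, and
extend them $k[z]$-linearly to $W:=(k[z]/z^r)^{d+1}$. For $0\leq j\leq r$ let $W_\rho(j)$
consist of those $w$ for which $\lambda_\rho(w)$ is divisible by $z^j$. For
$c\in\{0,\dots,r\}^n$, the condition $w\in\bigcap_\rho W_\rho(c_\rho)$ imposes
$\min(d+1,\#\{\rho\mid c_\rho>i\})$ independent equations on the coefficient of $z^i$. So
the codimension of this intersection is the sum $\|c\|$ of the $d+1$ largest entries of
$c$. Let $V\subset W$ be a general subspace of dimension $r$. The spaces
$A_\rho(j):=V\cap W_\rho(j)$ then form complete flags with
\begin{equation*}
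\dim V_c=\max(0,\,r-\|c\|).
\end{equation*}
Let $\sh{E}$ be the associated sheaf.

For $c\in\mathcal{C}_r$ we have $\|c\|=r-1$, and $\|c+e_\rho\|=r$ for every $\rho$. Thus
$V_c$ is a line, and its level in $A_\rho$ is exactly $c_\rho$. In particular these lines
are pairwise different.

Lift the given resolution to a complex of free modules with homogeneous bases. Setting
all $x_\rho=1$ gives a complex of vector spaces $L_\bullet$ with bases, and an augmentation
$L_0\to V$. Fix $c=(j,\dots,j)+a\in\mathcal{C}_r$. It suffices to show that the image of
some basis element of $L_0$ spans $V_c$.

For a basis element $g$ let $I(g):=\{\rho\mid(\deg g)_\rho\geq c_\rho\}$. For a set $I$ of
rays let $L^I_\bullet$ be the subcomplex spanned by all $g$ with $I\subset I(g)$. The image
$M^I$ of $L^I_0$ is contained in $V^I:=\bigcap_{\rho\in I}A_\rho(c_\rho)$. If $I\in\Delta$,
then $L^I_\bullet$ is a resolution of $V^I$.

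For a simplicial complex $\Sigma$ on the set of rays, let $T(\Sigma)$ be the total complex
of $\bigoplus_{I\in\Sigma}L^I_\bullet$. Here $L^I_i$ has degree $\#I+i$, the empty set is
included, and the second differential is the simplicial boundary. The augmentation
$T(\Delta)\to\bigoplus_{I\in\Delta}V^I$ is a quasi-isomorphism. Let $v$ span $V_c$ and let
$[\Delta]$ be the fundamental cycle of the sphere. Then $v\otimes[\Delta]$ is a cycle in
the top degree $d$ of the target, so it is the image of a cycle $\zeta\in T(\Delta)$.

Now let $\Sigma$ be the full simplex. For fixed $i$, the complex $\bigoplus_IL^I_i$ is a sum
of augmented chain complexes of simplices $I(g)$, so it has homology only at
$I=\emptyset$. Since $i\leq d-1$, we get $H_d(T(\Sigma))=0$, and $\zeta$ is a boundary in
$T(\Sigma)$. Therefore $v\otimes[\Delta]$ is a boundary in $\bigoplus_IM^I$. Its component
at a maximal cone $\sigma\supset\operatorname{supp}a$ shows that
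\begin{equation*}
v\in\sum_{\rho\notin\sigma}M^{\sigma\cup\{\rho\}}.
\end{equation*}
The entries of $c$ in $\sigma\cup\{\rho\}$ add up to $r-1$, so
$V^{\sigma\cup\{\rho\}}=V_c$ for each $\rho\notin\sigma$. One of the spaces
$M^{\sigma\cup\{\rho\}}$ is nonzero, and this gives the required basis element.
\end{proof}

\section{Short Resolutions in Arbitrary Dimension}
\label{upper}

\begin{lemma}
\label{mflags}
For $m\geq2$ filtrations of a space of dimension $s$, the module $\bigoplus_{c\in\Z^m}V_c$
over the polynomial ring in $m$ variables is generated by $\binom{s+m-2}{m-1}$ elements.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial, and for $m=2$ we take an adapted basis. In general we may assume
by Lemma \ref{reindex} that $A_1,\dots,A_m$ are complete flags. The module is generated by
the module of the hyperplane $A_1(1)$, together with the module of $A_2,\dots,A_m$ placed
in the degrees with $c_1=0$. We conclude by induction on $s+m$.
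\end{proof}

Let $\chi$ be the number of maximal cones. Fix a ray $\rho_0$, and let $\chi'$ be the number
of maximal cones which do not contain $\rho_0$. The idea of shortening a resolution by
singling out one ray appears for monomial ideals in \cite{Yang}.

\begin{theorem}
\label{anydim}
Every equivariant reflexive sheaf of rank $r$ on $X$ has an equivariant resolution of
length at most $d-1$ by split bundles with
\begin{equation*}
\rk\sh{F}_0\leq\chi'\binom{r+d-1}{d}.
\end{equation*}
The bound is optimal on $\mathbb{P}_d$. For any $X$, it exceeds the optimal bound by a
factor of at most $d+1+o(1)$ as $r\to\infty$.
\end{theorem}

\begin{proof}
Let $A$ be a system of complete flags in $V\neq0$. Let $B$ be the system of filtrations
$B_\rho(j)=A_\rho(j)\cap H$ of the hyperplane $H=A_{\rho_0}(1)$. Denote by
$K(A)\subset\Gamma(A)$ and $K(B)\subset\Gamma(B)$ the sums of the components in all degrees
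whose positive entries lie in a cone. By induction on $r$ and Lemma \ref{reindex}, there is
a module $M'$ with $K(B)\subset M'\subset\Gamma(B)$ which satisfies the bounds for rank
$r-1$. The module $M:=K(A)+M'$ is full, and $M/M'\cong N:=K(A)/K(B)$.

Each $N_c$ is zero or $V/H$. So the Koszul complex of $N$ in degree $c$ is the augmented
chain complex of the simplicial complex
\begin{equation*}
\Theta=\Big\{\tau\ \Big|\ N_{c+\sum_{\rho\in\tau}e_\rho}\neq0\Big\},
\end{equation*}
and $\operatorname{Tor}_i(N,k)_c=\tilde H_{i-1}(\Theta;k)$; compare \cite{MS}, Theorem 1.34.
If $c$ has a negative entry, then $\Theta$ is a cone or has no faces. Otherwise $\Theta$ is
a subcomplex of the sphere $\Delta$ which misses $\rho_0$. In both cases the homology
vanishes for $i\geq d$. Hence $\pd N\leq d-1$, and so $\pd M\leq d-1$.

A cone which does not contain $\rho_0$ lies in a maximal cone which does not contain
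$\rho_0$. By Lemma \ref{mflags}, $N$ is therefore generated by $\chi'\binom{r+d-2}{d-1}$
elements, which completes the induction.

On $\mathbb{P}_d$ we have $\chi'=1$, and $\mathcal{C}_r$ consists of all $c\in\N^{d+1}$ with
$|c|=r-1$. In general $\#\mathcal{C}_r\sim\chi r^d/(d+1)!$. The last two assertions now
follow from Proposition \ref{lowerbound}.
\end{proof}

\section{Reduction of the Rank on Surfaces}
\label{reduction}

In this section $d=2$ and $n\geq4$. We call the two-dimensional cones {\it sectors}. Fix a
partition of the cycle of sectors into at least two {\it arcs} of consecutive sectors. A
ray which separates two arcs is an {\it end ray}, and the other rays are {\it inner}.

\subsection{A Modification of Klyachko's Complex}

Let $A$ be a system of flags in $V\neq0$, not necessarily complete. For $j\geq0$ with
$A_\rho(j)\neq0$ we define a vector $c=p_\rho(j)\in\N^n$ as follows. Put $c_\rho=j$. If
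$\rho$ is inner, move away from $\rho$ in both directions, up to and including the end rays
of its arc. On passing from a ray $\alpha$ to the next ray $\alpha'$, let $c_{\alpha'}$ be
the level of $A_\alpha(c_\alpha)$ in $A_{\alpha'}$. All other entries are zero. In
particular $p_\rho(j)=je_\rho$ for an end ray. The function $p_\rho$ is increasing,
$p_\rho(0)=0$, and for a sector $\{\rho,\rho'\}$ the definition gives
\begin{equation}
\label{closed}
p_{\rho'}(b)\leq p_\rho(a)\qquad\text{if } b=p_\rho(a)_{\rho'}.
\end{equation}

Consider filtrations $B_\rho(j)\subset A_\rho(j)$ of a subspace $V'\subset V$, with
$B_\rho(0)=V'$ for all $\rho$, such that
\begin{equation}
\label{compatible}
A_\rho(a)\subset A_{\rho'}(b)\ \Longrightarrow\ B_\rho(a)\subset B_{\rho'}(b)
\qquad\text{for $\rho$ inner and $\rho'$ adjacent to $\rho$.}
\end{equation}
One example is $B=A$. For a cone $\tau$ and $0\neq v\in V'$, take the componentwise maximum
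of the vectors $p_\rho(j_\rho)$, $\rho\in\tau$, where $j_\rho$ is the level of $v$ in
$B_\rho$. For $\tau=\emptyset$ take the zero vector. By (\ref{compatible}), $v$ belongs to
$\Gamma(B)$ in this degree. Let $P_\tau(B)\subset\Gamma(B)$ be generated by these elements.
It is free on a basis adapted to the $B_\rho$, $\rho\in\tau$. The inclusions, with the signs
of the oriented cycle, give a complex
\begin{equation*}
P_\bullet(B):\qquad 0\longrightarrow P_\emptyset(B)\longrightarrow\bigoplus_\rho P_\rho(B)
\longrightarrow\bigoplus_\sigma P_\sigma(B)\longrightarrow0
\end{equation*}
in homological degrees $2,1,0$, and summation maps it to $\Gamma(B)$. If there are no inner
rays, this is a form of Klyachko's complex.

\begin{lemma}
\label{codimone}
In every degree $c$ with at most one positive entry, $P_\bullet(B)$ is a resolution of
$\Gamma(B)$.
\end{lemma}

\begin{proof}
For $c\leq0$ we get the augmented chain complex of a circle with coefficients in $V'$. Let
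$c_\kappa>0$ and put $L_\tau=P_\tau(B)_c$. Then $L_\emptyset=0$,
$L_\kappa=B_\kappa(c_\kappa)$, and $L_\sigma=L_\rho+L_{\rho'}$ for
$\sigma=\{\rho,\rho'\}$. For $\rho\neq\kappa$ we have $L_\rho=0$ unless $\rho$ is an inner
ray of an arc containing $\kappa$. By (\ref{compatible}), the spaces $L_\rho$ decrease as
$\rho$ moves away from $\kappa$ along such an arc. So each nonzero $L_\rho$ with
$\rho\neq\kappa$ maps isomorphically to the adjacent $L_\sigma$ on the side away from
$\kappa$. Cancelling these pairs leaves $L_\kappa\to L_\kappa\oplus L_\kappa$, which resolves
$L_\kappa$.
\end{proof}

We denote the functor $\otimes_Sk$ by a bar. We have
$\bar P_\rho(B)=\bigoplus_a\gr^aB_\rho$, where $\gr^aB_\rho=B_\rho(a)/B_\rho(a+1)$. For
$\sigma=\{\rho,\rho'\}$ we have $\bar P_\sigma(B)=\bigoplus_{a,b}\gr^{a,b}_\sigma B$, where
\begin{equation*}
\gr^{a,b}_\sigma B=\frac{B_\rho(a)\cap B_{\rho'}(b)}
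{B_\rho(a+1)\cap B_{\rho'}(b)+B_\rho(a)\cap B_{\rho'}(b+1)} .
\end{equation*}
By (\ref{closed}) and (\ref{compatible}), the map $\bar P_\rho(B)\to\bar P_\sigma(B)$ is the
natural surjection of $\gr^aB_\rho$ onto the piece with $b=p_\rho(a)_{\rho'}$. We say that
such a piece $(a,b)$ is {\it exposed to $\rho$}. The {\it weight} $w_\sigma^{a,b}$ of a piece
is $1$, $\frac12$ or $0$, according as it is exposed to none, one or both of the rays of
$\sigma$.

\begin{definition}
A {\it filling} of $A$ is a submodule $M\subset\Gamma(A)$ with $\pd M\leq1$ which contains
$P_\sigma(A)$ for all sectors $\sigma$. Let $\mu(A)$ be the infimum of the numbers of
generators of fillings. For $V=0$ put $\mu(A)=0$.
\end{definition}

Every filling is full. For the partition into single sectors, the fillings are exactly the
full submodules of projective dimension at most one.

\subsection{The Reduction Step}

Put $V':=\bigcap_\rho A_\rho(1)$. For each arc let a subspace $Y$ be given which is a member
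of all its inner flags. If the arc has no inner rays, let $Y=V$. If $Y\neq0$ and $\rho$ is a
ray of the arc, let $H_\rho$ be the largest proper subspace of $Y$ of the form
$Y\cap A_\rho(j)$. For each arc we choose either
\begin{equation}
\label{choice}
U=Y\cap V'\qquad\text{or}\qquad U=V'\cap\bigcap_{\rho\in J}H_\rho ,
\end{equation}
where $J$ is a set of rays of the arc containing both end rays. The dependence of $Y$,
$H_\rho$ and $U$ on the arc is left implicit. Define
\begin{equation*}
B_\rho(j):=\begin{cases}
A_\rho(j)\cap U&\text{if $\rho$ is inner and }A_\rho(j)\subsetneq Y,\\
A_\rho(j)\cap V'&\text{otherwise.}
\end{cases}
\end{equation*}
Condition (\ref{compatible}) holds. Let $A'_\rho$ be the flag in $V'$ which consists of the
members of $B_\rho$, together with $U$ if $\rho$ is inner. Finally, put
\begin{equation*}
G^{a,b}_\sigma:=\operatorname{coker}\big(\gr^{a,b}_\sigma B\to\gr^{a,b}_\sigma A\big),
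\qquad \varepsilon:=\dim\Big(V\big/\sum_\rho A_\rho(1)\Big),
\end{equation*}
and call $\sum_{a,b}w^{a,b}_\sigma\dim G^{a,b}_\sigma$ the {\it cost} of $\sigma$.

\begin{proposition}
\label{step}
$\mu(A)\leq\mu(A')+\varepsilon+\sum_\sigma\operatorname{cost}(\sigma)$.
\end{proposition}

\begin{proof}
Write $P=P_\bullet(A)$ and $Q=P_\bullet(B)$, and let $C$ be the mapping cone of the
inclusion $Q\to P$.

{\it First we show that $H_i(\bar C)=0$ for $i\geq2$.}
If $Y=V$, then $U=V'$. It follows that $B_\rho(1)=V'$ for all $\rho$. Thus $\bar Q_\rho$
vanishes in degree $0\in\Z^n$, and $H_2(\bar Q)=V'=H_2(\bar P)$. It remains to see that
$H_1(\bar Q)\to H_1(\bar P)$ is injective. As $\bar P_\emptyset$ lives in degree zero, it
suffices to prove the injectivity of
\begin{equation*}
\bigoplus_\rho\bar Q_\rho\longrightarrow\bigoplus_\rho\bar P_\rho\oplus
\bigoplus_\sigma\bar Q_\sigma .
\end{equation*}
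The map $\gr^jB_\rho\to\gr^jA_\rho$ is injective unless $\rho$ is inner and
$A_\rho(j)=Y\neq0$. In that case its kernel is $(V'\cap H_\rho)/(U\cap H_\rho)$, which is
zero for the first choice in (\ref{choice}). So consider an arc with the second choice, and
vectors $v_\rho\in V'\cap H_\rho$, for $\rho$ inner, which represent an element of the
kernel. Its vanishing in $\bar Q_\sigma$ has the following consequences:
\begin{itemize}
\item if $\sigma=\{\rho,\rho'\}$ has two inner rays, then
$v_\rho-v_{\rho'}\in U\cap H_\rho+U\cap H_{\rho'}\subset U$;
\item if $\sigma=\{\rho,\kappa\}$ with $\kappa$ an end ray, then
$v_\rho\in U\cap H_\rho+V'\cap H_\kappa\subset H_\kappa$.
\end{itemize}
So the $v_\rho$ are congruent modulo $U$, and for each $\alpha\in J$ one of them lies in
$H_\alpha$. Since $U\subset H_\alpha$, all of them do. Hence $v_\rho\in U\cap H_\rho$, as
required.

{\it Next we show that $\dim H_0(\bar C)\leq\varepsilon+\sum_\sigma\operatorname{cost}(\sigma)$.}
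The space $H_0(\bar C)$ is the cokernel of
$\bigoplus_\rho\bar P_\rho\to\bigoplus_\sigma G_\sigma$, where
$G_\sigma=\bigoplus_{a,b}G_\sigma^{a,b}$. In degree zero this cokernel is
$V/\sum_\rho A_\rho(1)$. In a degree $c\neq0$ at least one $\bar P_\rho$ vanishes, because
there are two different end rays. Orient the cycle and match each ray with the sector which
follows it. In degree $c$ our map is then block triangular. Its rank is therefore at least
the total dimension of those $G^{a,b}_\sigma$ of degree $c$ which are exposed to the first
ray of $\sigma$. Averaging over the two orientations gives the estimate.

{\it Finally we construct a filling.}
Let $M'$ be a filling of $A'$. Let $\psi$ be defined by $A'_\rho(\psi_\rho(j))=B_\rho(j)$, as
in Lemma \ref{reindex}, and let $p'_\rho$ be the functions associated with $A'$. If $v\in V'$
has level $j$ in $B_\rho$ and level $j'$ in $A'_\rho$, then $c=p_\rho(j)$ and
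$c'=p'_\rho(j')$ satisfy
\begin{equation*}
A'_\alpha(c'_\alpha)\subset B_\alpha(c_\alpha)\qquad\text{for all rays }\alpha .
\end{equation*}
Indeed, this is clear for $\alpha=\rho$ and whenever $c_\alpha=0$, and it propagates along
the arc by (\ref{compatible}). Thus $\psi(c)\leq c'$, and consequently
$Q_\sigma\subset\psi^*M'\subset\Gamma(B)$ for every $\sigma$.

Let $R=(R_1\to R_0)$ be the minimal free resolution of $\psi^*M'$. Lift $Q\to\psi^*M'$ to a
chain map $Q\to R$. Let $F$ be the mapping cone of $Q\to P\oplus R$, with the sign chosen so
that the sum of the augmentations maps $F$ to $\Gamma(A)$. There is an exact sequence
$0\to R\to F\to C\to0$ of free complexes. By the first two parts, $F$ is homotopy equivalent
to a free complex $F'_1\to F'_0$ with
\begin{equation*}
\rk F'_0\leq\rk R_0+\varepsilon+\sum_\sigma\operatorname{cost}(\sigma).
\end{equation*}
In degrees with at most one positive entry, $Q\to R$ is a quasi-isomorphism by Lemma
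\ref{codimone}, so there $F$ resolves $\Gamma(A)$. In particular $F'_1\to F'_0$ is injective,
and its cokernel $M$ has $\pd M\leq1$. The kernel of $M\to\Gamma(A)$ vanishes in the same
degrees, so its support has codimension at least two. By the Auslander--Buchsbaum formula,
all associated primes of $M$ have height at most one. Hence this kernel is zero. The image
of $M$ contains every $P_\sigma$, so $M$ is a filling. By Lemma \ref{reindex}, $\rk R_0$ is at
most the number of generators of $M'$.
\end{proof}

From now on the flags of the end rays will be complete, and the inner flags will be complete
below $Y$. So the $H_\rho$ are hyperplanes of $Y$. Put $y=\dim Y$. For each sector
$\sigma=\{\rho,\rho'\}$ choose a basis adapted to $A_\rho$ and $A_{\rho'}$. It contains a basis
of $Y$, and it induces a basis of each $\gr^{a,b}_\sigma A$. We apply the words ``exposed'' and
``weight'' to basis vectors as well. The pieces which come from basis vectors in $Y$ make up
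the {\it lower cost} of $\sigma$, and the other pieces make up its {\it upper cost}. We call
$\sigma$ {\it cheap} if
\begin{equation*}
H_\rho\cap H_{\rho'}\subset Y\cap V'=U .
\end{equation*}

\begin{lemma}
\label{lowercost}
Let $Y\neq0$. Put $\nu=2$ if $Y=V$, and otherwise let $\nu$ be the number of inner rays of
$\sigma$. The lower cost of $\sigma$ is at most $y-\nu/2$. If $\sigma$ is cheap, it is at most
$2-\nu/2$.
\end{lemma}

\begin{proof}
There is exactly one basis vector $v$ in $Y\setminus H_{\rho'}$. Let $(a,b)$ be its levels. If
$\rho$ is inner, then $v\in A_\rho(a)\subset Y$, so $A_\rho(a)$ has level $b$ in $A_{\rho'}$.
If $Y=V$, then $b=0$. In either case $v$ is exposed to $\rho$. The same holds with $\rho$ and
$\rho'$ interchanged, which gives the first bound. If $\sigma$ is cheap, all other basis
vectors of $Y$ lie in $U$ and have the same levels for $B$ as for $A$. So they vanish in
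$G_\sigma$.
\end{proof}

\subsection{Queues}
\label{queues}

Assume now that every arc has $\ell=2$ or $\ell=3$ sectors. Starting from complete flags, we
apply Proposition \ref{step} in successive {\it rounds} until $V=0$. Each arc carries a
{\it queue}
\begin{equation*}
V=Y_0\supset Y_1\supset\dots\supset Y_q=Y .
\end{equation*}
Repetitions are allowed, and for each inner flag of the arc the $Y_j$ are exactly the members
which contain $Y$. The pair $(Y_{j-1},Y_j)$ is the {\it step in position $j$}. Initially $q=0$.
In a round we do the following on each arc.
\begin{enumerate}[(i)]
\item As long as $Y\neq0$ and the hyperplanes $H_\rho$ of all rays of the arc coincide, we
append this hyperplane to the queue. Each such operation is an {\it extension}. It does not
change the flags.
\item Put $\delta=\dim Y/(Y\cap V')$. The arc is {\it critical} if $\delta=1$ and $Y\cap V'$
contains $H_\rho\cap H_{\rho'}$ for none of its sectors. In that case we choose $U$ as in
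(\ref{choice}) with codimension three in $Y$. Otherwise we take $U=Y\cap V'$.
\item We pass to $V'$ and $A'$. If $q=0$, the new queue consists of $V'$ alone. If $q\geq1$, it
is $V'=Y_1\cap V'\supset\dots\supset Y_q\cap V'$, followed by $U$ if the arc is critical.
\end{enumerate}
The choice in (ii) is possible. After (i), some sector of a critical arc has
$H_\rho\neq H_{\rho'}$, and then $V'\cap H_\rho\cap H_{\rho'}$ has codimension three in $Y$.
Moreover, $Y\cap V'$ equals none of the $H_\alpha$. So the $V'\cap H_\alpha$ are hyperplanes of
$Y\cap V'$, and they are not all equal. Let $J$ consist of the two end rays if these give
different hyperplanes, and add one suitable inner ray otherwise.

The assumptions on flags and queues are preserved by a round. The step in position one
disappears, and the others move forward by one position. If $q=0$ after (i), then
$\delta\geq2$, so a critical arc has $q\geq1$.

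We {\it charge} an arc $1$ for each extension. For each passage (iii) we charge it the lower
costs of its sectors, plus $2q$ if it is critical.

\begin{lemma}
\label{charges}
For the initial system $A$, the number $\mu(A)$ is at most the sum of all charges.
\end{lemma}

\begin{proof}
We must pay for the upper costs and for the numbers $\varepsilon$. In a sector with two inner
rays, all upper pieces have weight zero, because the two flags agree above $Y$.

Suppose that $\varepsilon\neq0$ in some round. Then $\varepsilon=1$ and all $A_\rho(1)$ lie in one
hyperplane $H$, so $Y\neq V$ after (i). In both outer sectors of an arc, $G^{0,0}_\sigma=V/H$ is
then an upper piece. We can therefore omit $\varepsilon$ if, in these rounds, we raise the weight
$0$ to $\frac12$ for all upper pieces of the outer sectors.

Fix an outer sector $\{\kappa,\rho\}$ with end ray $\kappa$, and follow one step
$(Y_{j-1},Y_j)$ through its lifetime. When the step is created, let $Z$ be the largest proper
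subspace of $Y_{j-1}$ cut out by a member of $A_\kappa$. Then $Z\supset Y_j$. We have $Z=Y_j$ if
the step comes from an extension, and $\dim Z/Y_j=1$ if it comes from a critical arc. At each
passage we intersect $Z$ with $V'$. At all times $Z$ either equals $Y_{j-1}$ or is still the
largest proper subspace cut out by $A_\kappa$. The basis vectors in $Y_{j-1}\setminus Y_j$ are of
two kinds.
\begin{itemize}
\item If $Z\neq Y_{j-1}$, there is one outside of $Z$. It spans the piece $Y_{j-1}/Z$, which is
exposed to $\rho$ and has weight at most $\frac12$. This piece survives in $G_\sigma$ only if
$V'\cap Y_{j-1}\subset Z$, and from then on $Z=Y_{j-1}$. So it contributes in at most one round.
\item There is at most one in $Z\setminus Y_j$, and none if the step comes from an extension. It
contributes at most $1$ in each round. In position $j=1$ it is exposed to $\kappa$ and
contributes at most $\frac12$.
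\end{itemize}
A step created by an extension thus contributes at most $\frac12$ in total. A step created by a
critical arc starts in position $q$ and contributes at most $\frac12+(q-1)+\frac12=q$. There are
two outer sectors, so these amounts are covered by the charges.
\end{proof}

Define the {\it potential} of an arc with $\ell$ sectors as
\begin{equation*}
\Phi:=g_\ell(y+q)-q,\qquad\text{where}\quad
g_2(t):=\left\lfloor\frac{(t+1)^2}{3}\right\rfloor,\quad g_3(t):=\binom{t+1}{2}.
\end{equation*}

\begin{lemma}
\label{potential}
At any moment, the sum of all future charges of an arc is at most its potential.
\end{lemma}

\begin{proof}
The function $g=g_\ell$ is strictly increasing on $\N$, and $g(0)=0$. Hence $\Phi\geq0$. Moreover,
\begin{align*}
g(t)-g(t-2)&\geq(\ell-1)(t-2)+3&&(t\geq2),\\
g(t)-g(t-3)&=\ell(t-2)+3&&(t\geq3).
\end{align*}
These formulas and Lemma \ref{lowercost} give the following table.
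\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
operation & new $(y,q)$ & charge at most & $\Phi$ drops at least by\\ \hline
extension & $(y-1,q+1)$ & $1$ & $1$\\
$q=0$, $\delta=2$ & $(y-2,0)$ & $(\ell-1)(y-1)+1$ & $(\ell-1)(y-2)+3$\\
$q=0$, $\delta\geq3$ & $(y-\delta,0)$ & $\ell(y-1)$ & $\ell(y-2)+3$\\
$q\geq1$, $\delta=0$ & $(y,q-1)$ & $0$ & $0$\\
$q\geq1$, $\delta=1$, not critical & $(y-1,q-1)$ & $(\ell-1)(y-1)+2$ & $(\ell-1)(y+q-2)+2$\\
$q\geq1$, $\delta\geq2$ & $(y-\delta,q-1)$ & $\ell(y-1)+1$ & $\ell(y+q-2)+2$\\
$q\geq1$, critical & $(y-3,q)$ & $\ell(y-1)+1+2q$ & $\ell(y+q-2)+3$
\end{tabular}
\end{center}
In the second row, any sector with $H_\rho\neq H_{\rho'}$ is cheap. In the fourth row $U=Y$, so
the lower cost is zero. In the fifth row some sector is cheap by definition.

Since $\ell\in\{2,3\}$, the last entry of each row is at least the preceding one. In the critical
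case the difference is $(\ell-2)(q-1)$.
\end{proof}

\section{Resolutions of Equivariant Vector Bundles of Arbitrary Rank on Smooth Toric Surfaces}
\label{surfaces}

\begin{theorem}
\label{main}
Let $X$ be a smooth complete toric surface with $n$ rays, and let $r\geq1$.
\begin{enumerate}[(i)]
\item Every equivariant vector bundle $\sh{E}$ of rank $r$ on $X$ has an Euler sequence
$0\to\sh{F}_1\to\sh{F}_0\to\sh{E}\to0$ with
\begin{equation*}
\rk\sh{F}_0\leq\beta(n,r)=\binom{r+1}{2}+(n-3)\left\lfloor\frac{r(r+1)}{6}\right\rfloor .
\end{equation*}
\item There is an equivariant vector bundle of rank $r$ on $X$ all of whose Euler sequences
satisfy $\rk\sh{F}_0\geq\beta(n,r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\beta(n,r)$ is strictly increasing in $r$. It takes the values $0,1,n$ at $r=0,1,2$,
and
\begin{equation}
\label{recursion}
\beta(n,r)=\beta(n,r-3)+n(r-1)\qquad(r\geq3).
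\end{equation}
For $s>0$ there are exactly $ns$ vectors $a\in\N^n$ with $|a|=s$ whose support is a cone. So
$\#\mathcal{C}_r$ satisfies the same recursion with the same initial values, and (ii) follows from
Proposition \ref{lowerbound}.

For $n=3$, assertion (i) is contained in Theorem \ref{anydim}. Let $n\geq4$. We show by induction
on $r$ that every system $A$ of complete flags has a full submodule of projective dimension at
most one with at most $\beta(n,r)$ generators. By Section \ref{prelim} this implies (i). As before
let $V'=\bigcap_\rho A_\rho(1)$.

We first apply Proposition \ref{step} to the partition into single sectors, for which $A'$ again
consists of complete flags. If $\codim V'=1$, then $\varepsilon=1$ and all costs are zero, because
the only basis vector outside of $V'$ has weight zero. If $\codim V'\geq2$, then $\varepsilon=0$,
and the costs add up to at most $n(r-1)$ by Lemma \ref{lowercost}. In view of (\ref{recursion}) and
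$\beta(n,2)=n$, this proves the induction step except when $\codim V'=2$ and $r\geq3$.

In this remaining case, call a sector $\{\rho,\rho'\}$ a {\it transition} if
$A_\rho(1)\neq A_{\rho'}(1)$. There are at least two transitions. We claim that the cycle has a
partition into arcs of length three and at most two arcs of length two, such that each arc of
length two contains a transition. This is clear if $n\not\equiv1\bmod3$. If $n\equiv1\bmod3$, place
the two short arcs at the sectors with numbers $\{0,1\}$ and $\{3i+2,3i+3\}$, where
$0\leq i\leq(n-4)/3$. The differences between their elements are $3i+1$, $3i+2$ and $3i+3$. These
exhaust $1,\dots,n-1$, so a suitable $i$ and a rotation prove the claim.

We run the procedure of Section \ref{queues} for this partition. Write
\begin{equation*}
\binom{r+1}{2}=3f+\eta,\qquad f=\left\lfloor\frac{r(r+1)}{6}\right\rfloor ,
\end{equation*}
so that $\eta\in\{0,1\}$ and $\beta(n,r)=nf+\eta$. We estimate the first round more carefully. In
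this round $\varepsilon=0$.

An arc without a transition has length three and begins with an extension. The step $(Y_0,Y_1)$
so created exists only in the first round, where its piece has weight zero. As $\varepsilon=0$,
the charge for this extension is not needed in the proof of Lemma \ref{charges}. By Lemma
\ref{potential}, the arc contributes at most $g_3(r)-1\leq3f$.

An arc with a transition has $q=0$ and $\delta=2$ in the first round. Its transitions are cheap
and cost at most $1\leq r-\frac32$. Let $\{\rho,\rho'\}$ be any other of its sectors, with $\rho$
inner, and let $H=A_\rho(1)=A_{\rho'}(1)$. The basis vector outside of $H$ has weight zero, and the
one in $H\setminus A_{\rho'}(2)$ is exposed to $\rho$. So this sector costs at most $r-\frac32$.
After the first round the potential of the arc is $g_\ell(r-2)$. Its total charge is therefore at
most
\begin{align*}
2r-2+g_3(r-2)&=3f+\eta-1\leq3f&&\text{if }\ell=3,\\
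r-\tfrac12+g_2(r-2)&=2f+\eta-\tfrac12\leq2f+\tfrac\eta2&&\text{if }\ell=2 .
\end{align*}
There are at most two arcs of length two. Hence $\mu(A)\leq nf+\eta=\beta(n,r)$, and since fillings
are full, the proof is complete.
\end{proof}

\begin{remark}
For fixed $n\geq4$ and large $r$, general bundles are not extremal. Indeed, general flags satisfy
$\dim V_c=\max(0,r-|c|)$ for all $c\geq0$, and this property passes to $V'$. With the partition into
single sectors, each round then lowers the rank by $n$ until it reaches zero. This gives an Euler
sequence with
\begin{equation*}
\rk\sh{F}_0\leq1+n\sum_{j\geq0}\max(0,\,r-1-jn)=\tfrac12r^2+O(nr),
\end{equation*}
whereas $\beta(n,r)\sim nr^2/6$.
\end{remark}

\begin{remark}
By Theorems \ref{main} and \ref{anydim}, the lower bound $\#\mathcal{C}_r$ of Proposition
\ref{lowerbound} is the exact answer on all smooth complete toric surfaces and on all projective
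spaces. We do not know whether it is the exact answer on every smooth complete toric variety.
\end{remark}

\end{document}
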